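\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\nor}{\trianglelefteq}

\title[The Harada--Chigira conjecture for solvable groups]
{The Harada--Chigira conjecture\\ for finite solvable groups}
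\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harada--Chigira conjecture asserts that the product of the class
sizes of a finite group $G$ is divisible by $|G'|$ times the product of
its irreducible character degrees. We prove it for all solvable groups.
The proof turns the degree-sum formula into an inequality between
$p$-parts, one prime at a time.
\end{abstract}

\maketitle

\section{Introduction}

The class sizes and the character degrees of a finite group $G$ are two
lists of divisors of $|G|$ of the same length, and few general relations
between them are known. K. Harada \cite[Conj. II]{Har18} conjectured
that
\[
h(G):=\prod_{x\in\Cl(G)}|x^G|\Big/\prod_{\chi\in\Irr(G)}\chi(1)
\]
is always an integer. (Here $\Cl(G)$ is a set of representatives of the
conjugacy classes.) By a classical observation of Brauer and Wielandt,
the numerator is divisible by $|G'|$. The \emph{Harada--Chigira
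conjecture} (see \cite{Har18,Abe24}) predicts that there is room for
both divisors at once.
\begin{equation}\tag{HCC}\label{HCC}
\text{\emph{For every finite group $G$, the number $h(G)/|G'|$ is an
integer.}}
\end{equation}

Most earlier work concerns the integrality of $h(G)$. It was checked by
N. Chigira for sporadic groups, and proved by A. Hida \cite{Hid18} for
symmetric and alternating groups and by Hida and M. Sugimoto \cite{HS25}
for general linear and unitary groups. An approach through Gramian
determinants is developed in \cite{Abe24}, and the solvable case appears
in G. Navarro's list of problems \cite{Nav23}. M. Kiyota \cite{Kiy18}
proposed a refinement for blocks and asked about nilpotent groups. His
question was answered very recently in \cite{CP26}, the work closest to
ours. There, a count of commuting pairs shows that the geometric mean of
the class sizes is at least $\sqrt{|G|/|\Cl(G)|}$. Hence $h(G)\geq1$,
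and so $h(G)$ is an integer when $G$ is nilpotent. We do not know of an
earlier proof of (\ref{HCC}) even for $p$-groups.

\begin{mainthm}\label{thmA}
Let $G$ be a finite solvable group. Then
\[
|G'|\prod_{\chi\in\Irr(G)}\chi(1)\quad\text{divides}\quad
\prod_{x\in\Cl(G)}|x^G|.
\]
\end{mainthm}

The two sides are equal for the dihedral groups of twice odd order.

N.\,N. Hung and A. Moret\'o
\cite[Thm. 3.1]{HM23} read the degree-sum formula as an identity
for the reciprocals of the codegrees, and deduce from it a divisibility
theorem for simple groups. Theorem \ref{thmA} is also a divisibility
statement about the numbers $|G|/\chi(1)$, because $h(G)$ is their
product divided by the product of the centralizer orders. In the form
\begin{equation}\label{eq:key}
\sum_{\theta\in\Irr(N)}\Big(\frac{|N|}{\theta(1)}\Big)^{-2}=\frac1{|N|},
\end{equation}
the formula bounds weighted products of the numbers $|N|/\theta(1)$ from
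below. When $N$ is a $p$-group, this is information about $p$-parts. We
therefore apply (\ref{eq:key}) to each of the $p$-sections of $G$ that
Clifford theory produces.

This comparison loses a term for each class whose centralizer is not
$p$-nilpotent. The Glauberman correspondence gains a term for each class
whose $p'$-part acts nontrivially on $\bO_p(G)$. Two ingredients show
that the gains cover the losses. One is the action of $SL_2$ on
commuting pairs (Lemma \ref{lem:SL2}). The other is the following bound,
a relative version of results of D.\,L. Winter \cite{Win71}.

\begin{mainthm}\label{thmB}
Let $X$ be a finite solvable group with $\bO_p(X)=1$, let $V$ be a
faithful $X$-module in characteristic $p$, and let $s\in X$ be a
$p'$-element. Then
\[
\sum_W\dim_{\FF_p}[W,s]\leq c\cdot\dim[V,s],
\]
where $W$ runs over the $p$-factors of a chief series of $X$, and $c=1$
for odd $p$ while $c=2$ for $p=2$.
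\end{mainthm}

\begin{remark}
The method gives an exact formula for the $p$-part of $h(G)$ as a sum of
nonnegative terms (Theorem \ref{thm:formula}). Nonnegativity alone says
that $h(G)$ is an integer. The factor $|G'|$ needs more: a separate
argument for $p$-groups, and a count of orbits which shows that the
surplus pays for every $p$-chief factor of $G'$.
\end{remark}

\begin{remark}
We assume no case of either conjecture, and we do not use the
classification of finite simple groups. We do not settle (\ref{HCC}) for
nonsolvable groups.
\end{remark}

Section \ref{sec:p} treats $p$-groups. Section \ref{sec:linear} contains
the proof of Theorem \ref{thmB} and the orbit count. In Section
\ref{sec:twisted} we set up the Clifford theory, which is applied to
$p$-elements in Section \ref{sec:pelts} and to $p'$-elements in Section
\ref{sec:formula}. Theorem \ref{thmA} is proved in Section
\ref{sec:A}.

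\section{Groups of prime power order}\label{sec:p}

All groups are finite and solvable unless they are named explicitly, and
our notation follows \cite{Isa76}. We fix a prime $p$, write $\log$ for
$\log_p$ and $v_p$ for the $p$-adic valuation, and put
\[
d(X):=v_p(|X|),\qquad d(\chi):=v_p(|X|/\chi(1))\quad(\chi\in\Irr(X)).
\]
The sets $\Cl_p(X)$ and $\Cl_{p'}(X)$ represent the classes of
$p$-elements and of $p'$-elements, and $x=x_px_{p'}$ as usual. We set
$(c,\eps)=(1,1/2)$ if $p$ is odd and $(c,\eps)=(2,1/3)$ if $p=2$, so that
$\eps(1+c)=1$. The function
\[
\varphi(y):=y-1-\ln y
\]
is nonnegative on $(0,\infty)$ and decreasing on $(0,1]$.

The first lemma is the Brauer--Wielandt argument.

\begin{lem}\label{lem:BW}
If $x_1,\dots,x_r$ generate a $p$-group $P$, then
$|P'|\leq\prod_i|x_i^P|$.
\end{lem}

\begin{proof}
A nonlinear $\chi\in\Irr(P)$ is induced from a maximal subgroup, so it
vanishes on some $x_i$. Hence the product of the class sums of the $x_i$
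is zero in every nonlinear irreducible representation. It is therefore
fixed under multiplication by $P'$, and the sum of its coefficients is a
multiple of $|P'|$.
\end{proof}

We now apply the count of commuting pairs from \cite{CP26} to the cosets
of a suitable maximal subgroup.

\begin{thm}\label{thm:p}
If $P$ is a $p$-group, then $|P'|$ divides $h(P)$.
\end{thm}

\begin{proof}
We use induction, and may assume that $P$ is nonabelian. Let $B\geq p$
be minimal such that the elements of class size at most $B$ generate
$P$. The elements of class size less than $B$ lie in a maximal subgroup
$M$. Choose $\sigma\notin M$ of class size $B$. Let $r\geq2$ be the
minimal number of generators of $P$ and let $m:=|M:P'|$. Then
\[
m\geq p^{r-1},\qquad |P'|\leq B^r,\qquad |P':M'|=|[M/M',\sigma]|\leq B.
\]

Let $n\geq m$ be the number of $P$-invariant $\theta\in\Irr(M)$. It is
also the number of $P$-invariant classes of $M$, and the number of
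classes of $P$ in $\sigma M$. Let $\Theta$, $I$ and $J$ be the sums of
the natural logarithms of these degrees and of these two lists of class
sizes, respectively. All nontrivial cosets of $M$ give the same $J$. The
remaining characters and classes of $M$ fall into equally many orbits of
length $p$. Therefore
\begin{equation}\label{eq:max}
p\ln h(P)=\ln h(M)+(p-1)\Big((I+J-2\Theta)+\frac{p-1}2(2J-2\Theta)\Big).
\end{equation}

Put $b:=|M|/n$. There are $n|M|$ commuting pairs $(x,y)$ in
$M\times\sigma M$, and each class that occurs in either coordinate
accounts for $|M|$ of them. The sum of $|\bC_M(x)||\bC_M(y)|$ over these
pairs is at most $(n|M|)^2$. The AM--GM inequality gives
$I+J\geq n\ln b$. The commuting pairs in $\sigma M\times\sigma M$ give
$2J\geq n\ln b$ in the same way. Also $J\geq n\ln B$. Since $m$ of the
invariant characters are linear, (\ref{eq:key}) yields
\[
n\ln b-2\Theta\geq\sum_\theta\varphi(\theta(1)^2/b)\geq m\varphi(1/b).
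\]
So $I+J-2\Theta\geq m\varphi(1/b)+m\max\{0,\ln(B/b)\}\geq m\varphi(1/B)$,
and likewise $2J-2\Theta\geq m\varphi(1/B^2)$.

If $p$ is odd, then $\varphi(1/B^2)\geq\ln B$. As $h(M)\geq1$, we get
$\ln h(P)\geq2\cdot3^{r-2}\ln B\geq r\ln B\geq\ln|P'|$.

Let $p=2$ and $\psi:=\varphi(1/B)+\varphi(1/B^2)/2$. We claim that
\[
2^{r-1}\psi>(r+1)\ln B-2\ln2.
\]
For $r=2$ this reads $\ln B+2/B+1/B^2>3-2\ln 2$, which holds for $B=2$,
$B=4$ and $B\geq8$. It implies $2\psi>\ln B$, and the claim follows for
all $r$. Now (\ref{eq:max}) and $h(M)\geq|M'|$ give
\[
2\ln h(P)>\ln|P'|+r\ln B-2\ln2\geq2\ln(|P'|/2).
\]
Since $h(P)$ is a power of $2$, we are done.
\end{proof}

\section{Two bounds for solvable linear groups}\label{sec:linear}

Let a $p'$-element $s$ act on a group $X$. Take an $s$-invariant
subnormal series of $X$ whose factors are $p$-groups or $p'$-groups, and
put
\[
f(X,s):=\sum_W\log|W:\bC_W(s)|,
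\]
summed over the $p$-factors. By coprime action, $f(X,s)$ does not depend
on the series, is additive in extensions, and does not increase on
passing to $s$-invariant subgroups. Clearly $f(X,s)\leq d(X)$.

\subsection{Moved chief factors: Theorem \ref{thmB}}

We may work over $\ov\FF_p$. Let $n:=\dim V\geq1$. We prove by induction
on $n$ that
\begin{equation}\label{eq:B}
d(X)\leq c(n-1)\qquad\text{and}\qquad f(X,s)\leq c\dim[V,s].
\end{equation}
The reductions are standard (see \cite{MW93}). Since $\bO_p(X)=1$, we
may replace $V$ by its semisimplification. Then $X$ embeds in the
product of its images on the simple summands. So we may assume that $V$
is simple and $n>1$.

\medskip
(i) \emph{Suppose that $V$ is imprimitive.} Write
$V=V_1\oplus\dots\oplus V_r$, where $X$ induces a primitive group $T$ on
the $r\geq2$ summands. Let $Y$ be the kernel of this action and $Y_i$
its image on $V_i$. Then $\bO_p(Y_i)=1$, so
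$d(X)\leq rc(n/r-1)+r-1\leq c(n-1)$. If $(V_1,\dots,V_l)$ is a cycle of
$s$, then by induction
\begin{align*}
f(Y_1\times\dots\times Y_l,s)&=(l-1)d(Y_1)+f(Y_1,s^l)\\
&\leq c\dim[V_1\oplus\dots\oplus V_l,s]-c(l-1).
\end{align*}
Let $\iota$ be the sum of the numbers $l-1$ over all cycles. It remains
to see that $f(T,s)\leq c\iota$.

If $\bO_p(T)=1$, apply induction to the augmentation submodule of the
permutation module. Otherwise $T$ is affine and $r=p^m$, and
$d(T)\leq m+c(m-1)$ by induction. We may assume that $s$ is nontrivial
in $T$. For odd $p$ it moves at least $p^m-p^{m-1}$ points, so
$\iota\geq3^{m-1}\geq2m-1$. For $p=2$ it moves at least $3r/4$ points,
in cycles of length at least $3$, so $2\iota\geq2^m\geq3m-2$.

\medskip
(ii) \emph{Suppose that $V$ is primitive.} Let $\nu=\nu(s)$ be the
codimension of a largest eigenspace of $s$. We show that
$f(X,s)\leq c\nu$. By adjoining scalars, we may use the inductive
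hypothesis in this form. Let $Z:=\bZ(X)$ and let $M/Z$ be minimal normal
in $X/Z$. Abelian normal subgroups are central, so $\bZ(M)=Z$, and
$E:=M/Z$ is an elementary abelian $q$-group with $q\neq p$.

If $V_M$ is reducible, then $X$ preserves a decomposition
$V=V_1\otimes V_2$ with $n_i:=\dim V_i\geq2$, and $s=s_1\otimes s_2$. We
have $\nu(s)\geq\max\{n_2\nu(s_1),n_1\nu(s_2)\}\geq\nu(s_1)+\nu(s_2)$,
and induction applies to the two factors.

So let $V_M$ be simple. Then $n=q^m$ and $\ov X:=X/M$ is an irreducible
subgroup of $Sp(E)=Sp_{2m}(q)$. The order formula gives
\begin{equation}\label{eq:Sp}
d(Sp_{2m}(q))\leq
\begin{cases}
m\log(q+1)+(m-1)/(p-1)&\text{if $p$ is odd},\\
m\log(2q+2)+m-1&\text{if $p=2$}.
\end{cases}
\end{equation}
This is at most $c(q^m-1)$, which proves the first half of (\ref{eq:B}).

For the second half we may assume that $s\notin M$. Some commutator
$[g,s]$ with $g\in M$ is then noncentral, so it has $q$ eigenvalues of
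equal multiplicity. On the other hand $\nu([g,s])\leq2\nu$. Next, $s$
acts monomially on a basis of $\operatorname{End}(V)$ indexed by $E$, so
its Brauer character value on $V$ has modulus at most
$|\bC_E(s)|^{1/2}$. This modulus is at least $n-2\nu$. With
$j:=\dim[E,s]$, we obtain
\begin{equation}\label{eq:nu}
\nu\geq\frac n2\Big(1-\frac1q\Big)\qquad\text{and}\qquad
\nu\geq\frac n2\big(1-q^{-j/2}\big).
\end{equation}

Write $f:=f(X,s)$. If $p=2$, the centre of $Sp_{2m}(q)$ does not
contribute, so $f\leq m\log(2q+2)+m-2\leq q^{m-1}(q-1)\leq2\nu$. If $p$
is odd, the bound (\ref{eq:Sp}) is at most $q^{m-1}(q-1)/2$ unless $q=2$
and $m\leq4$. In those four cases $\nu\geq1,1,2,4$, and the odd part of
$|Sp_{2m}(2)|$ is $3$, $3^2\cdot5$, $3^4\cdot5\cdot7$,
$3^5\cdot5^2\cdot7\cdot17$. Thus, by (\ref{eq:nu}), a counterexample has
$p=3$, $q=2$ and
\begin{equation}\label{eq:small}
\begin{gathered}
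j\leq2\text{ and }(m,f)\in\{(2,2),(3,3),(4,5)\},\\
\text{or }\ j\leq4\text{ and }(m,f)=(3,4).
\end{gathered}
\end{equation}

\medskip
(iii) \emph{We exclude (\ref{eq:small}).} Let $A$ be a minimal normal
subgroup of $\ov X$; it has odd order. If $A$ is not cyclic, the nonzero
fixed spaces of its maximal subgroups give an orthogonal decomposition
of $E$ whose summands are permuted transitively. Since
$d(Sp_4(2)\wr\Sy_2)=4$, this forces $\ov X\leq\Sy_3\wr\Sy_m$. If $A$ is
cyclic, it is fixed-point-free on $E$. For $|A|\geq5$ its normalizer is
one of $5{:}4$, $7{:}6$, $GU_2(4).4$, $17{:}8$, whose $3$-parts are too
small. For $|A|=3$ the normalizer is $GU_m(2).2$, which lies in
$\Sy_3\wr\Sy_2$ if $m=2$.

Let $\ov X\leq\Sy_3\wr\Sy_m$. If $s$ normalizes one of the $m$ planes
and is nontrivial on it, then $s$ has a nonscalar tensor factor of
degree $2$, so $\nu\geq2^{m-1}\geq f$. Hence $s$ moves some plane. A
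cycle of length $l$ contributes $2(l-1)+e$ to $j$ and $l-1+e$ to
$f(3^m,s)$, where $e=0$ if $s^l$ is trivial on a plane of the cycle and
$e=1$ otherwise. If $j\leq2$, it follows that $f\leq1+f(\Sy_m,s)<m$. If
$m=3$, then $s$ induces a transposition and $f\leq3$. Both contradict
(\ref{eq:small}).

Finally let $\ov X\leq GU_m(2).2$ with $m\in\{3,4\}$. Recall from
\cite{Atl85} that $GU_3(2)=3^{1+2}{:}SL_2(3)$ and
$GU_3(2).2=3^{1+2}{:}GL_2(3)$. If $s$ centralizes $A$, then $f\leq2$ for
$m=3$ and $f\leq4$ for $m=4$. So $s$ inverts $A$, and $j\geq m$. This
leaves $(m,f)=(3,4)$. The image of $s$ in $GL_2(3)$ then has determinant
$-1$ and no eigenvalue $1$, so it has order $8$. An element of order $8$
in $Sp_6(2)$ has a Jordan block of size at least $5$, and blocks of odd
size come in pairs. Thus $j=5$. This contradiction proves Theorem
\ref{thmB}.\qed

\subsection{Counting orbits}

\begin{lem}\label{lem:orbits}
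Let $H\neq1$ act faithfully and irreducibly on an $\FF_p$-space $W$ of
dimension $n$. Let $P$ be a Sylow $p$-subgroup and $A$ a minimal normal
subgroup of $H$. Let $a$ run over representatives of the $H$-classes in
$A\setminus\{1\}$. Let $o(a)$ be the number of $\bC_H(a)$-orbits of
$a$-invariant linear characters of $W$, let $y(a)\geq0$ be integers, and
put
\[
T:=\sum_a(o(a)+y(a))\dim[W,a].
\]
\begin{enumerate}[\rm(i)]
\item $T\geq n$. Moreover $T\geq4n/3$, unless $A$ is cyclic, there is
only one $a$, and $y(a)=0$.
\item If $P'\neq1$ and $y(a)\geq(p-1)d(\bC_H(a))$ for all $a$, then
$3T/2\geq2n+2d(P')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $|A|=q^r$, with $q\neq p$. We have
$W=\bigoplus_{i=1}^m\bC_W(A_i)$, where the $A_i$ form an $H$-orbit of
maximal subgroups of $A$, and the dual of $W$ decomposes likewise. If
$a$ lies in exactly $j$ of the $A_i$, then $j<m$ and
$\dim[W,a]=n(1-j/m)$. Also $o(a)\geq1+j$, because the number of
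nontrivial components of a character is constant on orbits. So each term
of $\sigma:=\sum_ao(a)\dim[W,a]$ is at least $n(1+j)(1-j/m)\geq n$.

If there is only one $a$ and $r\geq2$, then $H$ is transitive on the
maximal subgroups of $A$. Hence $m=(q^r-1)/(q-1)$ and
$j=(q^{r-1}-1)/(q-1)$. This gives $\sigma\geq2qn/(q+1)$ for $r=2$ and
$\sigma\geq2n$ for $r\geq3$. Part (i) follows, and $\sigma\geq3n/2$
whenever $r\geq2$ and $|A|\neq4$.

For (ii), let $\kappa$ be the largest $d(\bC_H(a))$. Note that
$(p-1)\dim[W,a]\geq2$, so $T\geq\sigma+2\kappa$. If $r=1$ or $|A|=4$,
then $P'$ centralizes $A$ and $\kappa\geq d(P')\geq1$. This suffices
when $|A|=4$. It suffices for $r=1$ as well, since then
$T-n\geq(p-1)\kappa n\geq\max\{n,2\kappa\}$.

In the other cases $3T/2\geq2n+n/4+2\kappa$. The stabilizer $Q$ in $P$
of a weight of $A$ on $W\otimes\ov\FF_p$ has index $p^e\leq n$. By
coprime action $\bC_A(Q)\neq1$, so $d(P')\leq d(P)-2\leq\kappa+e-2$.
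Finally $2(e-2)\leq2^e/4\leq n/4$.
\end{proof}

\section{Twisted group algebras and additive functions}\label{sec:twisted}

\subsection{Two bases}

Let $\gamma$ be a $2$-cocycle of $X$ whose values are roots of unity,
and let $\CC_\gamma X$ be the twisted group algebra, with basis
$\{\hat x\}$ and set of irreducible characters $\Irr(X,\gamma)$. We use
the same letter for restrictions of $\gamma$, and omit it when it is
trivial. The definition of $d(\chi)$ and formula (\ref{eq:key}) carry
over. The rule $\hat y\hat x\hat y^{-1}=\gamma_x(y)\hat x$ defines a
linear character $\gamma_x$ of $\bC_X(x)$ whose order divides that of
$x$. Call $x$ \emph{regular} if $\gamma_x=1$. The number of regular
classes is $|\Irr(X,\gamma)|$.

Let $N\nor X$ and $\ov X:=X/N$. For $\theta\in\Irr(N,\gamma)$, with
idempotent $e_\theta$, the centralizer of $e_\theta\CC_\gamma N$ in
$e_\theta\CC_\gamma X_\theta$ is a twisted group algebra
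$\CC_{\gamma^\theta}\ov X_\theta$. The $\chi\in\Irr(X,\gamma)$ over
$\theta$ correspond to the $\rho\in\Irr(\ov X_\theta,\gamma^\theta)$,
and $d(\chi)=d(\theta)+d(\rho)$. The inflation of $\gamma^\theta$
differs from $\gamma$ by a cohomology class of order dividing
$\theta(1)$. So if $N$ is a $\pi$-group, then the $\pi'$-part of the
class of $\gamma$ is inflated from $\ov X$, and restricts on
$\ov X_\theta$ to the $\pi'$-part of the class of $\gamma^\theta$. Sums
over $\theta$ are always over orbit representatives.

\begin{lem}\label{lem:bases}
Fix $\bar x\in\ov X$ and let $C:=\bC_{\ov X}(\bar x)$. Consider two
lists of pairs $(U,\lambda)$:
\begin{enumerate}[\rm(a)]
\item $(\ov{\bC_X(x)},\gamma_x)$, where $x\in\bar x$ represents an
$X$-class and $\gamma_x$ is trivial on $\bC_N(x)$;
\item $(C_\theta,\gamma^\theta_{\bar x})$, where $\theta$ represents a
$C$-orbit of $\bar x$-invariant members of $\Irr(N,\gamma)$.
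\end{enumerate}
Let $q\nmid|N|$ be a prime, and let $\mathcal O$ be the ring of integers
of a large cyclotomic field, localized at a prime over $q$. Then the
$\mathcal OC$-lattices $\bigoplus\Ind_U^C\lambda$ given by the two lists
are isomorphic. The lists contain equally many pairs with $\lambda=1$,
and the products of $|U|_q$ over these pairs agree.
\end{lem}

\begin{proof}
Let $L$ be the centralizer of $\mathcal O_\gamma N$ in the
$\mathcal O$-span of the coset $\bar x$. The nonzero twisted $N$-class
sums decompose $L$ into lines permuted by $C$, and this gives (a). The
$e_\theta$ lie in $\mathcal O_\gamma N$, so $L=\bigoplus e_\theta L$.
Here $e_\theta L$ has rank one if $\theta$ is $\bar x$-invariant and is
zero otherwise, which gives (b). For the last assertions, compute the
rank of $L^C$ and the length of the Tate group $\hat H^0(C,L)$.
\end{proof}

\subsection{Additive functions}

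Consider pairs $(U,\lambda)$ with $U\leq X$ and $\lambda$ a linear
character of $U$ of $p'$-order, viewed also over $\ov\FF_p$. We call a
function $\Phi$ on these pairs \emph{additive} if
$\sum_i\Phi(U_i,\lambda_i)$ depends only on the $\ov\FF_pX$-module
$\bigoplus_i\Ind_{U_i}^X\lambda_i$. We need three facts.

\begin{enumerate}[({A}1)]
\item Let $m(Q,t)$ be an $X$-invariant function of a $p$-subgroup $Q$
and a $p'$-element $t$ normalizing it. Then
$|U|^{-1}\sum_{Q\langle t\rangle\leq U}m(Q,t)\lambda(t)$ is additive.
Indeed, it equals $|X|^{-1}\sum m(Q,t)\tau(Q,t)$, where $\tau(Q,\cdot)$
is the Brauer character of the Brauer quotient of $\Ind_U^X\lambda$ at
$Q$ \cite{Bro85}.
\item An additive function is determined by its values on the pairs in
which $U$ has a normal Sylow $p$-subgroup. This holds because the
modules induced from these pairs span the complexified ring of
$p$-permutation modules (Conlon's induction theorem; see \cite{BT10}).
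\item Composing an additive function with restriction, inflation, or
taking fixed points of a normal subgroup $N$ gives an additive function.
The $N$-fixed points of $\Ind_U^X\lambda$ form
$\Ind_{UN/N}^{X/N}\lambda$ if $U\cap N\leq\ker\lambda$, and are zero
otherwise.
\end{enumerate}

We shall use three additive functions. The first, $k_\gamma(U,\lambda)$,
counts the classes of $p$-elements $u\in U$ such that $\gamma_u$ and
$\lambda$ are trivial on $\bC_U(u)$. It equals
$|U|^{-1}\sum\gamma_u(v)\lambda(t)$, summed over commuting triples of
$p$-elements $u,v$ and $p'$-elements $t$, so (A1) applies.

The second is
\[
\ell(U,\lambda):=\frac1{|U|}\sum_{y\in U}\lambda(y)f(U,y_{p'}).
\]
To see that it is additive, split $f$ along a chief series of $X$. By
(A3) it suffices to treat the term $f(U\cap N,y_{p'})$ for a normal
$p$-subgroup $N$. By M\"obius inversion, write
$f(R,y_{p'})=\sum_{Q=Q^y\leq R}m(Q,y)$ for all $y$-invariant $R\leq N$.
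Now apply (A1) to the pairs $(Q\langle y_p\rangle,y_{p'})$.

The third is provided by the next lemma.

\begin{lem}\label{lem:delta}
There is a unique additive function $\delta_\gamma$ such that, whenever
$U$ has a normal Sylow $p$-subgroup $R$, the value
$\delta_\gamma(U,\lambda)$ is the sum of $d(\xi)$ over the $U$-orbits of
those $\xi\in\Irr(R,\gamma)$ with $U_\xi\leq\ker\lambda$. The value
$\delta_\gamma(U,\lambda)$ depends only on $U$, $\lambda$ and the
$p$-part of the class of $\gamma$ on $U$. Moreover, let $N\nor X$.
\begin{enumerate}[\rm(i)]
\item Suppose that $N$ is a $p'$-group and the $p$-part of $\gamma$ is
inflated from $\alpha$. Then
$\delta_\gamma(U,\lambda)=\delta_\alpha(\ov U,\lambda)$ if
$U\cap N\leq\ker\lambda$, and $\delta_\gamma(U,\lambda)=0$ otherwise.
\item Suppose that $N$ is a $p$-group. Then
$k_\gamma(X,\lambda)=\sum_\theta k_{\gamma^\theta}(\ov X_\theta,\lambda)$
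and
\[
\delta_\gamma(X,\lambda)=\sum_\theta\big(d(\theta)
k_{\gamma^\theta}(\ov X_\theta,\lambda)
+\delta_{\gamma^\theta}(\ov X_\theta,\lambda)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $F(R,t)$ be the sum of $d(\xi)$ over the $t$-invariant
$\xi\in\Irr(R,\gamma)$. Define $m$ by
$\sum_{Q=Q^t\leq R}m(Q,t)=|\bC_R(t)|F(R,t)$, and define $\delta_\gamma$
by (A1). For $U=R\rtimes T$ this gives
$|T|^{-1}\sum_{t\in T}\lambda(t)F(R,t)$, which is the prescribed value.
That value is unaffected by the $p'$-part of $\gamma$, which is inflated
from $U/R$. So uniqueness and the next assertion follow from (A2). For
such $U$, comparing the two bases of the centre of $\CC_\gamma R$ shows
that $k_\gamma(U,\lambda)$ is the number of orbits in the statement.

Both sides of (i) are additive by (A3), and they agree when $U$ has a
normal Sylow $p$-subgroup. In (ii), replace $X$ by an arbitrary
$U\geq N$. By Mackey's formula and (A3), both sides become additive
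functions of $(\ov U,\lambda)$ on $\ov X$. When $U$ has a normal Sylow
$p$-subgroup $R$, they agree by the Clifford correspondence for
$N\nor R$, which is $U$-equivariant. Now use (A2).
\end{proof}

\section{A codegree inequality for \texorpdfstring{$p$}{p}-elements}
\label{sec:pelts}

In this section we apply (\ref{eq:key}). For a $p$-element $u\in X$, let
$\pi_X(u)$ be the proportion of the Sylow $p$-subgroups $S$ that contain
$u$, so that $\pi_X(u)=|u^X\cap S|/|u^X|$. It is unchanged on factoring
out a normal $p$-subgroup. Moreover
\begin{equation}\label{eq:pi}
\pi_H(u)\geq\pi_X(u)\qquad\text{if }u\in H\leq X.
\end{equation}
Indeed, choose $S$ uniformly, and then choose uniformly a Sylow
$p$-subgroup of $H$ containing $S\cap H$. By $H$-invariance, the result
is uniformly distributed.

\begin{prop}\label{prop:codegree}
Let $k:=k_\gamma(X,1)$. Then
\[
2\delta_\gamma(X,1)\geq\sum_{u\in\Cl_p(X)\text{ \rm regular}}
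\log\frac{k|X|\pi_X(u)}{|\bC_X(u)|_{p'}}.
\]
If $\gamma=1$, $N$ is a normal $p$-subgroup and $k_1:=|\Cl_p(X/N)|$,
then the two sides differ by at least $k_1\varphi(k/(k_1|N|))/\ln p$.
\end{prop}

\begin{proof}
We use induction on $|X|$. The argument of the logarithm equals
$k|\bC_X(u)|_p|u^X\cap S|$. So by Lemma \ref{lem:delta}(i), neither side
changes on factoring out a normal $p'$-subgroup.

Let $N\neq1$ be a normal $p$-subgroup. Put
$k_\theta:=k_{\gamma^\theta}(\ov X_\theta,1)\geq1$ and
\[
y_\theta:=\frac{k\,|X:X_\theta|\,\theta(1)^2}{k_\theta|N|}.
\]
Then $\sum k_\theta=k$, and $\sum k_\theta y_\theta=k$ by
(\ref{eq:key}). Therefore
\[
\sum_\theta k_\theta\Big(2d(\theta)-
\log\frac{k|X:X_\theta||N|}{k_\theta}\Big)
=\frac1{\ln p}\sum_\theta k_\theta\varphi(y_\theta).
\]
Lemma \ref{lem:delta}(ii) and induction now give
\[
2\delta_\gamma(X,1)\geq\frac1{\ln p}\sum_\theta k_\theta\varphi(y_\theta)
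+\sum_\theta\sum_{\bar u}
\log\frac{k|X|\pi_{\ov X_\theta}(\bar u)}
{|\bC_{\ov X_\theta}(\bar u)|_{p'}},
\]
where $\bar u$ runs over the regular classes of $p$-elements of
$(\ov X_\theta,\gamma^\theta)$. By (\ref{eq:pi}) we may replace
$\pi_{\ov X_\theta}$ by $\pi_{\ov X}$. Lemma \ref{lem:bases}, applied
for every $q\neq p$, turns the double sum into the required one. The
last assertion comes from the term $\theta=1$.
\end{proof}

Put
\[
\Delta(X):=2\delta(X,1)-\sum_{u\in\Cl_p(X)}
\big(2d(\bC_X(u))-\ell(\bC_X(u),1)\big).
\]
This number is unchanged on factoring out a normal $p'$-subgroup. For a
$p'$-element $t\in U$, write $g_U(t):=p^{d(U)-f(U,t)}$.

\begin{prop}\label{prop:Delta}
We have $\Delta(X)\geq0$. More precisely, with $k$, $N$ and $k_1$ as
above,
\[
\Delta(X)\ln p\geq k_1\varphi\Big(\frac k{k_1|N|}\Big)
+\frac1{|X|}\sum_{t}\varphi\Big(\frac{g_X(t)}k\Big),
\]
where $t$ runs over the $p'$-elements of $X$.
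\end{prop}

\begin{proof}
The letters $u,v$ denote $p$-elements and $t$ a $p'$-element. We first
claim that
\begin{equation}\label{eq:g}
\sum_{t\in\bC_U(u)}g_U(t)\leq|U|\pi_U(u)\qquad(u\in U).
\end{equation}
Factoring out a normal $p'$-subgroup $M$ divides both sides by
$|\bC_M(u)|$. Factoring out a normal $p$-subgroup $M$ divides the right
side by $|M|$ and $g_U(t)$ by $|\bC_M(t)|$, while at most
$|M:\bC_M(t)|$ elements $t$ have the same image. So (\ref{eq:g}) follows
by induction.

Let $w(u):=|\bC_X(u)|/(k|X|\pi_X(u))$. For a Sylow $p$-subgroup $S$ of
$X$ we have $\sum_{u\in S}w(u)=\sum_{u\in X}w(u)\pi_X(u)=1$. Hence
$\sum_{u\in U}w(u)\pi_U(u)\leq1$ for every $U\leq X$, as this is the sum
of $w$ over a Sylow $p$-subgroup of $U$.

There are $k|X|$ commuting triples $(u,v,t)$. Attach to each the number
$Y:=w(u)g_{\bC_X(v)}(t)$. By (\ref{eq:g}) and the previous paragraph,
$\sum Y\leq\sum_v|\bC_X(v)|=k|X|$. Hence
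$-\sum\ln Y\geq\sum\varphi(Y)$. On the other hand,
\[
\frac1{|X|}\sum\log Y=\sum_{u\in\Cl_p(X)}
\big(\log w(u)+d(\bC_X(u))-\ell(\bC_X(u),1)\big).
\]
The right side of Proposition \ref{prop:codegree} is
$\sum_u(d(\bC_X(u))-\log w(u))$. So $\Delta(X)$ is the difference of the
two sides in that proposition, minus $|X|^{-1}\sum\log Y$. Keeping only
the terms $\varphi(Y)$ with $u=v=1$ gives the result.
\end{proof}

\section{A formula for the \texorpdfstring{$p$}{p}-part of
\texorpdfstring{$h(G)$}{h(G)}}\label{sec:formula}

\subsection{The gain}

Part (i) of the next lemma goes back to E.\,C. Dade \cite{Dad80}. We
include a proof of the case we need.

\begin{lem}\label{lem:Gl}
Let $N$ be a normal $p$-subgroup and $a$ a $p'$-element of $X$. There is
a $\bC_X(a)$-equivariant bijection $\theta\mapsto\theta^*$ from the
$a$-invariant members of $\Irr(N,\gamma)$ onto $\Irr(\bC_N(a),\gamma)$
with the following properties.
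\begin{enumerate}[\rm(i)]
\item The classes of $\gamma^\theta$ and $\gamma^{\theta^*}$ have the
same $p$-part on
$\bC_X(a)_\theta/\bC_N(a)\cong\bC_{\ov X_\theta}(\bar a)$.
\item $2d(\theta)-2d(\theta^*)\geq f(N,a)$. If $\gamma=1$, then
$2d(\theta)-2d(\theta^*)\geq f(N,a)+f(\ker\theta,a)$.
\end{enumerate}
\end{lem}

\begin{proof}
We replace $\gamma$ by its $p$-part and pass to a central extension by a
cyclic $p$-group. So assume that $\gamma=1$. Let $\theta^*$ be the
Glauberman correspondent. By \cite[Thm. 13.6]{Isa76}, an extension
$\hat\theta$ of $\theta$ to $N\langle a\rangle$ satisfies
$\hat\theta(ax)=\pm\theta^*(x)$ for $x\in\bC_N(a)$, with a constant
sign.

(i) Extend a representation affording $\theta$ to a projective
representation of $X_\theta$ whose factor set comes from $\ov X_\theta$
and has $p$-power order. The matrices of $\bC_X(a)_\theta$ commute with
that of $a$. By the formula for $\hat\theta$, some eigenspace of $a$
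contains $\theta^*$ with multiplicity prime to $p$. The multiplicity
space is a projective representation of $\bC_X(a)_\theta/\bC_N(a)$ of
$p'$-degree, and its class is the quotient of the two classes in
question. Both have $p$-power order, so they are equal.

(ii) It suffices to prove that
\begin{equation}\label{eq:Gl}
2\log\big(\theta(1)/|\hat\theta(a)|\big)\leq f(N/\ker\theta,a).
\end{equation}
We use induction, and may assume that $\theta$ is faithful and
nonlinear. Then $a$ centralizes $Z:=\bZ(N)$. Let $M/Z$ be a chief factor
of $N\langle a\rangle$ inside $N$, and let $N_1:=\bC_N(M)$. Commutation
makes $N/N_1$ dual to $M/Z$.

If $M$ is abelian, then $\theta$ lies over an $a$-invariant linear
character of $M$, whose stabilizer in $N$ is $N_1$. So $\hat\theta$ is
induced from some $\hat\theta_1$ on $N_1\langle a\rangle$, and
$\hat\theta(a)=|\bC_{N/N_1}(a)|\hat\theta_1(a)$. Passing from $\theta$
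to $\theta_1$ lowers the left side of (\ref{eq:Gl}) by $2f(M,a)$. It
lowers the right side by at least as much, since $[M,a]\leq\ker\theta_1$.

If $M$ is nonabelian, then $N$ is the central product of $M$ and $N_1$,
and both sides of (\ref{eq:Gl}) are additive. So we may assume that
$N=M$. Then $\theta(1)^2=|N:Z|$ and $\bC_N(a)$ is $Z$ or $N$, and
(\ref{eq:Gl}) is an equality.
\end{proof}

Define
\[
\cE(X,\gamma):=2\sum_{\chi\in\Irr(X,\gamma)}d(\chi)
-2\sum_{a\in\Cl_{p'}(X)}\delta_\gamma(\bC_X(a),\gamma_a).
\]
Note that $k_\gamma(\bC_X(a),\gamma_a)$ is the number of regular classes
whose $p'$-part is conjugate to $a$.

\begin{prop}\label{prop:E}
Let $N\nor X$.
\begin{enumerate}[\rm(i)]
\item If $N$ is a $p'$-group, then
$\cE(X,\gamma)=\sum_\theta\cE(\ov X_\theta,\gamma^\theta)$.
\item If $N$ is a $p$-group, then
\[
\cE(X,\gamma)=\sum_\theta\cE(\ov X_\theta,\gamma^\theta)
+\sum_{a\in\Cl_{p'}(X)}\sum_\theta
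k(a,\theta)\big(2d(\theta)-2d(\theta^*)\big).
\]
The last sum is over the $\bC_X(a)$-orbits of $a$-invariant $\theta$,
and $k(a,\theta):=k_{\gamma^\theta}(\bC_{\ov X_\theta}(\bar a),\gamma_a)$.
\item $\cE(X,\gamma)\geq\sum_xf(\bO_p(X),x_{p'})\geq0$, where $x$ runs
over the regular classes.
\end{enumerate}
\end{prop}

\begin{proof}
Clifford theory deals with $\sum d(\chi)$ in both (i) and (ii). For the
other sum in (i), apply Lemma \ref{lem:delta}(i). Then, for each
$\bar a\in\Cl_{p'}(\ov X)$, use Lemma \ref{lem:bases} with $q=p$ and the
additivity of $\delta_\alpha$.

In (ii), the classes of $p'$-elements of $X$ and $\ov X$ correspond, and
$\gamma^\theta_{\bar a}$ is the restriction of $\gamma_a$. Apply Lemma
\ref{lem:delta}(ii) to $\bC_N(a)\nor\bC_X(a)$. With Lemma
\ref{lem:Gl}(i), it gives
$k_\gamma(\bC_X(a),\gamma_a)=\sum_\theta k(a,\theta)$ and
\[
\delta_\gamma(\bC_X(a),\gamma_a)=\sum_\theta\big(d(\theta^*)k(a,\theta)
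+\delta_{\gamma^\theta}(\bC_{\ov X_\theta}(\bar a),
\gamma^\theta_{\bar a})\big).
\]
Summing over $a$ and regrouping the orbits of pairs $(\bar a,\theta)$ by
$\theta$ gives (ii). Part (iii) follows by induction from (i), (ii) and
Lemma \ref{lem:Gl}(ii).
\end{proof}

\subsection{The loss}

From now on $\beta$ is a cocycle whose class has $p'$-order. Define
\[
\Lambda(X,\beta):=\sum_{x\in\Cl(X)}\ell(\bC_X(x),\beta_x),
\]
and let $\Lambda_0(X,\beta)$ be the same sum over $\Cl_{p'}(X)$.

\begin{lem}\label{lem:SL2}
For every $\FF_pX$-module $V$,
\[
\sum_{a\in\Cl_{p'}(X)}\frac1{|\bC_X(a)|}\sum_{y\in\bC_X(a)}
\beta_a(y)\dim[\bC_V(a),y_{p'}]
\leq\eps\sum_{a\in\Cl_{p'}(X)\text{ \rm regular}}\dim[V,a].
\]
\end{lem}

\begin{proof}
Let $e:=|X|_{p'}$. For commuting $p'$-elements $a,b$, let $\mu(a,b)$ be
$\beta_a(b)/|X|$ times the number of $p$-elements centralizing both.
The left side is
\[
\sum_{a,b}\mu(a,b)\big(\dim\bC_V(a)-\dim\bC_V(\langle a,b\rangle)\big).
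\]
For a class function $F$, the sum $\sum\mu(a,b)F(a)$ is the sum of $F$
over the regular classes of $p'$-elements. Also $\mu$ is invariant under
the action of $SL_2(\mathbb Z/e)$ on pairs, because $\beta$ induces an
alternating bicharacter on $\langle a,b\rangle$.

Let $\xi$ be the Brauer character of $V$. Then
$\dim\bC_V(\langle a,b\rangle)$ is the mean of $\xi(a^ib^j)$ over
$i,j\in\mathbb Z/e$. If $g$ generates the ideal $(i,j)$, then the vector
$(i,j)$ is in the orbit of $(g,0)$. So we may replace $\xi(a^ib^j)$ by
$\xi(a^g)$ in the sum. For an $e$th root of unity $\zeta$, let
$\omega(\zeta)$ be the mean of $\zeta^g$, where $(i,j)$ and then $g$ are
chosen uniformly. The left side becomes
\[
-\sum_{a\text{ regular}}\ \sum_{\zeta\neq1}\omega(\zeta),
\]
with $\zeta$ running over the eigenvalues of $a$ on $V$, counted with
multiplicity. Now $\omega$ is a multiplicative function of the order of
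$\zeta$. For order $q^r>1$ with $q$ prime, it equals
$q^{-2r}-(q^2-1)q^{-2r}/(q-1)=-q^{1-2r}$. As $q\neq p$, we get
$|\omega(\zeta)|\leq\eps$ for $\zeta\neq1$.
\end{proof}

\begin{prop}\label{prop:Lambda}
\begin{enumerate}[\rm(i)]
\item If $N$ is a normal $p'$-subgroup, then
$\Lambda(X,\beta)=\sum_\theta\Lambda(\ov X_\theta,\beta^\theta)$, and
the same holds for $\Lambda_0$.
\item $\Lambda(X,\beta)\leq\eps\sum_xf(X,x_{p'})$, where $x$ runs over
the regular classes.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The number $\ell(U,\lambda)$ equals $\ell(\ov U,\lambda)$ if
$U\cap N\leq\ker\lambda$, and is zero otherwise. Now use Lemma
\ref{lem:bases} with $q=p$ and the additivity of $\ell$.

(ii) Since $\beta_u=1$ for $p$-elements $u$, we have
$\Lambda(X,\beta)=\sum_{u\in\Cl_p(X)}\Lambda_0(\bC_X(u),\beta)$. As $f$
is monotonic, it suffices to prove that
\[
\Lambda_0(X,\beta)\leq\eps\sum_{a\in\Cl_{p'}(X)\text{ regular}}f(X,a)
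\]
for all $X$. Let $N$ be minimal normal in $X$. If $N$ is a $p'$-group,
use (i), induction, the inequality
$f(\ov X_\theta,\bar a)\leq f(X,a)$, and the count in Lemma
\ref{lem:bases}.

If $N$ is a $p$-group, then $\beta$ comes from $\ov X$, and $\bC_X(a)$
maps onto $\bC_{\ov X}(\bar a)$ with kernel $\bC_N(a)$. So
$\Lambda_0(X,\beta)-\Lambda_0(\ov X,\beta)$ is the left side of Lemma
\ref{lem:SL2} for the $\ov X$-module $N$. Since
$f(X,a)=f(\ov X,\bar a)+\dim[N,a]$, induction completes the proof.
\end{proof}

\begin{thm}\label{thm:formula}
We always have $\cE(X,\beta)\geq\Lambda(X,\beta)$. If $G$ is solvable
and $X:=G/\bO_{p'}(G)$, then
\[
2v_p(h(G))=\cE(G)-\Lambda(G)+\sum_{a\in\Cl_{p'}(G)}\Delta(\bC_G(a))
\geq\cE(X)-\Lambda(X)+\Delta(X).
\]
\end{thm}

\begin{proof}
For the first claim, Propositions \ref{prop:E}(i) and
\ref{prop:Lambda}(i) allow us to assume that $\bO_{p'}(X)=1$. (This is
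Fong's reduction.) Let $N:=\bO_p(X)$. Then $X/N$ acts faithfully on the
sum of the chief factors below $N$, and Theorem \ref{thmB} gives
$\eps f(X,a)\leq\eps(1+c)f(N,a)=f(N,a)$. Now compare Propositions
\ref{prop:E}(iii) and \ref{prop:Lambda}(ii).

The equality follows from the definitions, since
$v_p(h(G))=\sum_\chi d(\chi)-\sum_xd(\bC_G(x))$. For the inequality,
decompose $\cE(G)-\Lambda(G)$ over $\Irr(\bO_{p'}(G))$. Keep only the
trivial character and $a=1$; all other terms are nonnegative.
\end{proof}

\section{The commutator subgroup: Theorem \ref{thmA}}\label{sec:A}

We call $X$ \emph{exceptional} if $X/\bO_p(X)\cong AGL_1(q)$ for a prime
$q\neq p$ such that $q-1$ is a power of $p$. We allow $q=2$.

\begin{prop}\label{prop:surplus}
Suppose that $\bO_{p'}(X)=1$ and $X$ is not a $p$-group. Then
$\cE(X)\geq2d(X')$. If $X$ is not exceptional, then also
$\cE(X)-\Lambda(X)\geq2d(X')$.
\end{prop}

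\begin{proof}
We prove both claims together by induction. Put $(R,\eta)=(\cE(X),1)$
for the first and $(R,\eta)=(\cE(X)-\Lambda(X),1-\eps)$ for the second.
Let $N:=\bO_p(X)$, $\ov X:=X/N$, $\ov K=K/N:=\bO_{p'}(\ov X)$ and
$X_1:=X/K$. The letters $W,W'$ denote the factors below $N$ of a fixed
chief series of $X$ through $N$.

\medskip
(i) \emph{A lower bound for $R$.} Let $V$ be the sum of those $W$ that
$K$ does not centralize. Since $\ov K$ is faithful on $V$ and contains
its centralizer in $\ov X$, the group $\ov X$ is faithful on $V$. By
Theorem \ref{thmB},
\[
f(N,a)-\eps f(X,a)\geq(1-\eps)\big(f(N,a)-\dim[V,a]\big)
\]
for every $p'$-element $a$. If $a\in K$, the left side equals
$(1-\eps)f(N,a)$. Accordingly, put $\eta_W(a):=\eta$ if $a\in K$ or $K$
centralizes $W$, and $\eta_W(a):=0$ otherwise.

Apply Proposition \ref{prop:E}(ii) to $N$, and write $k(a,1)=1+y(a)$.
This is the number of classes of $p$-elements of $\bC_{\ov X}(\bar a)$.
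For $W=M/M_0$, let $n_W(a)$ be the sum of $k(a,\theta)$ over the
$\theta$ whose kernel contains $M_0$ but not $M$. Lemma \ref{lem:Gl}(ii)
gives an extra $\dim[W,a]$ for these $\theta$, and an extra $f(N,a)$ for
$\theta=1$. Also $\cE(\ov X)\geq\cE(X_1)$. Together with Proposition
\ref{prop:Lambda}(ii), this gives
\begin{multline}\label{eq:R}
R\geq\cE(X_1)+\sum_{a\in\Cl_{p'}(X)}\sum_W\dim[W,a]
\Big(1+y(a)+n_W(a)\\
+\eta_W(a)\Big(1+y(a)+\sum_{W'}n_{W'}(a)\Big)\Big).
\end{multline}
Every $k(a,\theta)$ is at least $1$. The factor $W$ is central in
$N/M_0$, and each of its $a$-invariant linear characters lies under an
$a$-invariant $\theta$. So $1+n_W(a)$ is at least the number of
$\bC_X(a)$-orbits of these linear characters.

Let $P_W$ be a Sylow $p$-subgroup of $H_W:=X/\bC_X(W)$. We shall
distribute the terms of the double sum so that each $W$ receives at
least $2\dim W$, and at least $2\dim W+2d(P_W')$ if $X_1$ is a
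$p$-group. This is enough, since $d(X')\leq d(N)+d(X_1')$. Indeed, if
$X_1$ is a $p$-group, then $d(X_1')\leq\sum_Wd(P_W')$ because $\ov X$
embeds in $\prod H_W$. Otherwise $\cE(X_1)\geq2d(X_1')$ by induction.

\medskip
(ii) \emph{Central factors.} Give a central factor $W'$ the terms
$\eta\,n_{W'}(a)\dim[W,a]$ for all $a\in K$ and all $W$. As
$n_{W'}(a)\geq p-1$, it receives at least $\eta(p-1)F$, where
$F:=\sum_{a\in K\cap\Cl_{p'}(X)}f(N,a)$. Each $a\neq1$ contributes at
least $1$ to $F$, and at least $2$ if $p=2$. So $\eta(p-1)F\geq2$,
unless $\eta=1-\eps$ and $(p,F)$ is $(3,1)$ or $(2,2)$.

In those two cases $\ov K\setminus\{1\}$ is a single class, so $\ov K$
is an elementary abelian $q$-group. The mean of $\dim[V,a]$ over $\ov K$
is $(1-1/q)\dim V$, and it is less than $F$. Hence $\ov X\leq GL_1(3)$
or $\ov X\leq GL_2(2)$. Thus $\ov X$ is $AGL_1(2)$ or $AGL_1(3)$, and
$X$ is exceptional.

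\medskip
(iii) \emph{Noncentral factors.} Give a noncentral $W$ all remaining
terms with the factor $\dim[W,a]$. Let $n:=\dim W$ and $H:=H_W$. Choose
a minimal normal subgroup $A$ of $H$, inside the image of $K$ if that
image is nontrivial. Lift each $H$-class in $A\setminus\{1\}$ to a
$p'$-element $a\in X$ with $\eta_W(a)=\eta$. Then $W$ receives at least
$(1+\eta)T\geq3T/2$ from these $a$, where $T$ is as in Lemma
\ref{lem:orbits}.

If $X_1$ is a $p$-group, then $\ov X$ is $p$-nilpotent. By coprime
action we can then choose the lifts so that
$d(\bC_{\ov X}(\bar a))\geq d(\bC_H(a))$. A group of order $p^e$ has at
least $1+(p-1)e$ classes, so $y(a)\geq(p-1)d(\bC_H(a))$.

Lemma \ref{lem:orbits} now shows that $W$ receives enough, with one
possible exception: $\eta=1-\eps$, $|A|=q$ is prime, there is only one
$a$, $y(a)=0$, and the amount required is $2n$. Here $W$ has received
$(2-\eps)n$. The missing $\eps n$ is supplied by any other class of
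$p'$-elements $b$ with $\dim[W,b]\geq n/2$. It is also supplied by any
noncentral $W'\neq W$ with $\bC_{W'}(a)\neq0$, through the term
$\eta\,n_{W'}(a)n$. Suppose that neither exists.

If a Hall $p'$-subgroup of $H$ contained an element $b\notin A$, then
$b$ or $ab$ would have a fixed space of dimension at most $n/2$, since
$\bC_W(a)=0$. So $H/A$ is a $p$-group. Let $C:=\bC_{\ov X}(W)$. All
$p'$-elements of $\ov X$ that map into $A\setminus\{1\}$ are conjugate
to $\bar a$, and $\bC_{\ov X}(\bar a)$ is a $p'$-group. Hence the class
of $\bar a$ is the full preimage of $A\setminus\{1\}$. It follows that
$|\bC_{\ov X}(\bar a)|=|\bC_H(a)|=q$ and $H\cong AGL_1(q)$.

If $C\neq1$, let $B\leq C$ be minimal normal in $\ov X$. Then
$B\langle\bar a\rangle$ is a Frobenius $p'$-group, and $B$ acts
nontrivially on some $W'\neq W$. By \cite[Thm. 15.16]{Isa76},
$\bC_{W'}(a)\neq0$, contrary to assumption. So $C=1$ and $X$ is
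exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $p$ and put $X:=G/\bO_{p'}(G)$ and $v:=v_p(h(G))$. We must show that
$v\geq d(G')=d(X')$. We use Theorem \ref{thm:formula} throughout. If $X$
is a $p$-group, then $\Delta(X)=2v_p(h(X))$, and Theorem \ref{thm:p}
applies. By Proposition \ref{prop:surplus} we may therefore assume that
$X$ is exceptional.

Let $N:=\bO_p(X)$ and let $a\in X$ have order $q$, so that
$\Cl_{p'}(X)=\{1,a\}$. Put $C:=\bC_N(a)$, $z:=d(C)$ and
$f:=f(N,a)=f(X,a)$. Then $\bC_X(a)=C\times\langle a\rangle$ and
$d(X')\leq f+z$. As $v$ is an integer, it suffices to show that
$2v>2f+2z-2$.

Suppose first that $z\geq1$. By (\ref{eq:R}), whose proof applies to
exceptional groups too,
\[
2v\geq f+(1-\eps)|\Cl(C)|f.
\]
By a theorem of P. Hall \cite[V.15.2]{Hup67}, a group of order
$p^{2m+e}$ with $e\in\{0,1\}$ has at least $m(p^2-1)+p^e$ classes. For
odd $p$ we get $|\Cl(C)|\geq4z-1$, and $f\geq1$ gives
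$2v\geq2f+2z-3/2$. For $p=2$ we get $|\Cl(C)|\geq(3z+1)/2$, and $f\geq2$
gives $2v\geq2f+2z-4/3$.

Now let $z=0$, so that $|N|=p^f$. Every element of $X$ is a $p$-element
or has order $q$, and the proportion of the latter is $1/q$. Thus
$\Lambda(X)=\ell(X,1)=f/q$, while $\cE(X)\geq2f$ by (\ref{eq:R}). In
Proposition \ref{prop:Delta} we have $k_1=q-1=g_X(a)$. Hence
\[
\Delta(X)\ln p\geq\frac1q\Big(\varphi\Big(\frac k{(q-1)|N|}\Big)
+\varphi\Big(\frac{q-1}k\Big)\Big)\geq\frac{\ln|N|-2}q.
\]
Altogether $2v\geq2f-2/(q\ln p)>2f-2$.
\end{proof}

Two limitations of the method should be pointed out. First, Proposition
\ref{prop:Delta} uses the symmetry of commuting pairs in an untwisted
group, so our argument does not give the block refinement of
\cite{Kiy18}. Second, the function $\delta_\gamma$ makes sense for all
finite groups, but we estimate it only by passing through normal
$p$-subgroups and $p'$-subgroups. An extension to nonsolvable groups
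would need a substitute for these steps at nonabelian chief factors.

\end{document}
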